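\documentclass[fleqn]{article}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Cone}{Cone}
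\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}

\title{On the embedding problem for Quillen model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the analogue of the Freyd--Mitchell theorem in homotopical algebra. Does a small model category in the sense of Quillen embed, fully and preserving all of its structure, into one with all limits, all colimits and functorial factorisations? For left or right proper model categories we give a necessary and sufficient condition. In general the answer is no, and the obstruction can be finite: there is a lemma on finite diagrams that holds in every model category with countable colimits but does not follow from Quillen's axioms. No effective list of further axioms closes this gap. Indeed, the set of lemmas on finite diagrams that are valid in all cocomplete model categories, or in all combinatorial ones, is $\Sigma^1_1$-hard.
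\end{abstract}

\section{Introduction}

Two definitions of a model category are in use. \textsc{Quillen}~\cite{Qu67, Qu69} asks for finite limits and colimits and for the mere existence of factorisations. \textsc{Hovey}~\cite{Hov}, \textsc{Hirschhorn}~\cite{Hir} and \textsc{Dwyer}, \textsc{Hirschhorn}, \textsc{Kan} and \textsc{Smith}~\cite{DHKS} ask for all small limits and colimits and for functorial factorisations. Most of the literature is written for the second definition, although constructions such as nonstandard enlargements~\cite{BrS} and filter quotients~\cite{Ras} lead out of it. Consequently, results have to be proved twice. The $3$-arrow calculus is a typical case. It was established in~\cite{DHKS} with the help of functorial factorisations, and \textsc{Thomas}~\cite{Tho} derived it anew from the elementary axioms of a uni-fractionable category, which hold in every Quillen model category.

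Behind this lies a general question. Do the lemmas on finite diagrams that hold under the second definition always follow from Quillen's axioms, or at least from some other list of elementary axioms? For abelian categories, the corresponding question is settled by the Freyd--Mitchell embedding theorem~\cite{Mit}. So let us call a functor between Quillen model categories an \emph{embedding} if it is fully faithful and preserves finite limits, finite colimits, cofibrations, fibrations and weak equivalences. An embedding reflects the validity of every \emph{lifting statement}, that is, of every assertion that a finite diagram with prescribed properties can be completed by further arrows, see definition~\ref{def:statement}.

A small model category that is both left and right proper embeds into a combinatorial one. This follows from the work of \textsc{Barnea} and \textsc{Schlank}~\cite{BaS} on ind-categories, which builds on the strict model structure of \textsc{Isaksen}~\cite{Isa}. \textsc{Low}~\cite{Low} completes small model categories to combinatorial ones under certain size conditions. The homotopical Yoneda embedding~\cite{BK} is available without hypotheses, but it controls only the simplicial localisation and hence says nothing about strictly commutative diagrams. On the logical side, \textsc{Droz} and \textsc{Zakharevich}~\cite{DZ} showed that the existence of a model structure with prescribed weak equivalences is not a first-order property. We know of no earlier obstruction to the existence of an embedding.

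Our first result solves the embedding problem when properness is assumed on one side only. The criterion is the axiom (Tel) of definition~\ref{def:telescope}, which asks that fibrations lift against certain countable sequences of cofibrations.

\begin{theoremA}[see theorem~\ref{th:embedding}]
A small left proper Quillen model category embeds into a combinatorial model category if and only if it embeds into a model category with countable colimits, if and only if it fulfils (Tel).
\end{theoremA}

Thus, for the lifting statements of left proper model categories, functorial factorisations and cofibrant generation add nothing once countable colimits are present. Countable colimits, however, do add something. We call a morphism \emph{null} if its image in the homotopy category factors through the initial object.

\begin{theoremB}[see corollary~\ref{cor:zae} and theorem~\ref{th:counterexample}]
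The following holds in every model category with countable colimits.
\begin{quote}
Let $X$ be cofibrant, and let $e\colon X \to X$, $a\colon X \to B$ and $z\colon B \to B$ satisfy $a = z a e$. If $e$ is null, then $a$ lifts along every fibration with target $B$.
\end{quote}
It fails in a small left proper Quillen model category with functorial factorisations. This model category therefore embeds into no cocomplete model category.
\end{theoremB}

One might hope to repair Quillen's definition by adding this assertion, and others like it, as axioms. Our main result shows that this is impossible.

\begin{theoremC}[see theorem~\ref{th:main}]
The set of lifting statements that hold in all model categories in the sense of~\cite{DHKS, Hir, Hov} is $\Sigma^1_1$-hard. In particular, it is not recursively enumerable, and not even hyperarithmetical. The same is true for combinatorial model categories and for model categories with countable colimits.
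\end{theoremC}

The statements used in the proof can be phrased in terms of weak equivalences alone, just like the $3$-arrow calculus. Hence no effective system of elementary axioms for a category with weak equivalences, whatever auxiliary structure it involves, yields all the lemmas valid in these model categories, see corollary~\ref{cor:axioms}.

Theorems B and C concern model categories themselves, not their homotopy theories, and the counterexamples are necessarily not right proper. Two questions remain open. We have no embedding criterion for model categories that are neither left nor right proper. Nor do we know whether every Quillen model category embeds into a Quillen model category with functorial factorisations.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the terminology and lists the results that we quote. In section~\ref{sec:telescopes}, we derive the consequences of countable colimits. Section~\ref{sec:ind} constructs a model structure on the ind-category and proves theorem~A. In section~\ref{sec:collages}, we glue model categories along a Quillen adjunction and obtain the counterexample of theorem~B. In section~\ref{sec:machines}, we encode computations as finite diagrams and prove theorem~C. Section~\ref{sec:applications} contains applications.

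\subsection*{Conventions and notations}

\begin{itemize}
\item The composite of $f\colon X \to Y$ and $g\colon Y \to Z$ is written $g f$. An initial object is denoted by $\emptyset$. We let $\NN = \{0, 1, 2, \dots\}$, and $k$ is a fixed field.
\item The word \emph{small} refers to a fixed Grothendieck universe.
\item A \emph{model category} is a locally small closed model category in the sense of~\cite{Qu69}. It has finite limits and colimits, and its factorisations need not be functorial.
\item For a set $I$ of morphisms, $\inj I$ is the class of morphisms with the right lifting property with respect to $I$, $\cell I$ is the class of transfinite composites of pushouts of elements of $I$, and $\cof I$ is the class of retracts of such composites.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection*{Arrows and sequences}

We use the following standard facts on a model category $\cM$, see~\cite[ch.~I, \S\S 1, 5]{Qu67}.
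\begin{itemize}
\item[(H1)] A morphism that becomes invertible in $\Ho \cM$ is a weak equivalence.
\item[(H2)] Every morphism in $\Ho \cM$ from a cofibrant to a fibrant object is represented by a morphism in $\cM$.
\item[(H3)] Let $X \to X'$ be a cofibration between cofibrant objects and let $h\colon X \to Z$ have fibrant target. Every extension of $h$ to $X'$ in $\Ho \cM$ is represented by an extension of $h$ in $\cM$. The dual holds for lifts along fibrations between fibrant objects.
\end{itemize}

The arrow category $\cM^\to$ and the category of sequences $\cM^\NN$ are model categories with objectwise weak equivalences and fibrations. A morphism $A_\bullet \to B_\bullet$ of sequences is a cofibration if and only if $A_0 \to B_0$ and all morphisms $A_{n + 1} \amalg_{A_n} B_n \to B_{n + 1}$ are cofibrations, and likewise for $\cM^\to$. This is~\cite[th.~5.1.3]{Hov}, whose proof needs only finite colimits in these two cases. In particular, a cofibrant sequence in $\cM^\to$ is the same as a cofibration between cofibrant sequences in $\cM$. A morphism $u \to v$ in $\cM^\to$ is a commutative square, and we speak of its \emph{diagonals} in the sense of the lifting axiom.

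\begin{remark} \label{rem:brown}
Let $\cN$ be a model category with countable colimits, and let $A_\bullet \to B_\bullet$ and $A_\bullet \to B'_\bullet$ be cofibrations in $\cN^\NN$. Every weak equivalence $B_\bullet \to B'_\bullet$ under $A_\bullet$ induces a weak equivalence on colimits.
\end{remark}
\begin{proof}
The functor $\colim\colon \cN^\NN \to \cN$ is left Quillen. Apply Ken Brown's lemma~\cite[lem.~1.1.12]{Hov} to the induced functor on $A_\bullet / \cN^\NN$.
\end{proof}

\subsection*{Embeddings and lifting statements}

\begin{definition}[embedding]
An \emph{embedding} of model categories is a fully faithful functor that preserves finite limits, finite colimits, cofibrations, fibrations and weak equivalences.
\end{definition}

\begin{definition}[lifting statement] \label{def:statement}
We consider diagrams whose shape is a finite graph, loops being allowed. A \emph{condition} on such a diagram requires that two composites agree, or that an arrow is a cofibration, a fibration or a weak equivalence, or that a finite (co)cone is a (co)limit. A \emph{lifting statement} asserts that every diagram of a given shape that fulfils finitely many given conditions can be extended by finitely many arrows, between prescribed objects of the diagram, so that finitely many further conditions hold.
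\end{definition}

Examples are the lifting axiom, the gluing lemma, and Whitehead's theorem with respect to given cylinders.

\begin{remark} \label{rem:reflect} \
\begin{enumerate}
\item If $\cM$ embeds into $\cN$, then every lifting statement that holds in $\cN$ holds in $\cM$.
\item Every small set of objects of a model category $\cN$ is contained in a small full subcategory that is a model category embedded in $\cN$. If $\cN$ is left proper, so is this subcategory.
\end{enumerate}
\end{remark}
\begin{proof}
(a) A fully faithful functor reflects (co)limits and lifting properties. So an embedding reflects cofibrations, fibrations and their acyclic versions. By factorisation, it also reflects weak equivalences. Hence the arrows found in $\cN$ belong to $\cM$ and fulfil the required conditions there.

(b) Close the set under chosen finite limits, finite colimits and factorisations in countably many steps.
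\end{proof}

\subsection*{Ind-objects}

Let $\cM$ be a small model category. The category $\Ind \cM$ is locally finitely presentable, and the full inclusion $\cM \to \Ind \cM$ preserves finite limits and finite colimits. Every morphism $f$ of $\Ind \cM$ is the colimit of the filtered category $\cM^\to / f$ of arrows of $\cM$ that map to it.

We write $\gamma\colon \cM \to \cM_\infty$ for the $\infty$-categorical localisation at the weak equivalences. We need the following facts about it.
\begin{itemize}
\item[(L1)] The $\infty$-category $\cM_\infty$ has finite colimits, and $\gamma$ preserves pushouts along cofibrations if all objects involved are cofibrant~\cite[dual of prop.~7.5.6]{Cis19}. If $\cM$ is left proper, then $\gamma$ preserves all pushouts along cofibrations, by cofibrant replacement and the gluing lemma~\cite[prop.~13.5.4]{Hir}.
\item[(L2)] The canonical functor $(\cM^\to)_\infty \to (\cM_\infty)^\to$ is an equivalence~\cite[th.~7.6.17]{Cis19}.
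\item[(L3)] The $\infty$-category $\Ind(\cM_\infty)$ is cocomplete, the full inclusion of $\cM_\infty$ preserves finite colimits, and the arrows of $\cM_\infty$ are compact objects of $\Ind(\cM_\infty)^\to$. Moreover, $\gamma$ extends to a functor
\[\lambda\colon \Ind \cM \to \Ind(\cM_\infty)\]
that preserves filtered colimits~\cite[5.3.4.13, 5.3.5.10, 5.3.5.14, 5.5.1.1]{Lur}.
\end{itemize}

\section{Telescopes} \label{sec:telescopes}

The following notions involve only the weak equivalences of a model category.

\begin{definition}[inessential and null morphisms]
An object $C$ is \emph{acyclic} if $\emptyset \to C$ is a weak equivalence. A morphism $a\colon X \to B$ is \emph{inessential} if $a w$ factors through an acyclic object for some weak equivalence $w\colon X' \to X$. It is \emph{null} if $w' a$ is inessential for some weak equivalence $w'\colon B \to B'$.
\end{definition}

\begin{lemma} \label{lem:null}
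Let $a\colon X \to B$ be a morphism in a model category $\cM$, and let $w\colon X' \to X$ be a weak equivalence with $X'$ cofibrant.
\begin{enumerate}
\item The morphism $a$ is inessential if and only if $a w$ lifts along every fibration with target $B$, if and only if $a w$ factors through an acyclic object.
\item The morphism $a$ is null if and only if its image in $\Ho \cM$ factors through $\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $a$ is inessential, then $\Ho(\cM / B)$ contains a morphism from $(X', a w)$ to the initial object, and hence to every object. A fibration $E \to B$ is a fibrant object of $\cM / B$, so (H2) yields a lift. If all these lifts exist, we factor $\emptyset \to B$ into an acyclic cofibration and a fibration and see that $a w$ factors through an acyclic object. In that case, $a$ is inessential by definition.

(b) The condition is clearly necessary. Suppose that it holds. Choose a weak equivalence $w'\colon B \to B'$ with $B'$ fibrant and a fibration $C \to B'$ with $C$ acyclic. Then $w' a w$ lifts to $C$ in $\Ho \cM$, and hence in $\cM$ by (H3).
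\end{proof}

In a right proper model category, null morphisms are inessential, as one sees by pulling back $C \to B'$ along $w'$. In general they are not, and the next lemma is the source of all restrictions on how the two notions can differ.

\begin{lemma}[interleaving lemma] \label{lem:interleaving}
Let $\cN$ be a model category with countable colimits and let $X_\bullet$ be a cofibrant sequence. Suppose that each transition $X_n \to X_{n + 1}$ factors in $\Ho \cN$ through an object $Y_n$. Then there is a cofibrant sequence $Y'_\bullet$ such that $Y'_n \cong Y_n$ for all $n$ and $\colim Y'_\bullet \cong \colim X_\bullet$ in $\Ho \cN$.
\end{lemma}
\begin{proof}
The sequence $X_0 \to Y_0 \to X_1 \to Y_1 \to \cdots$ in $\Ho \cN$ is isomorphic to the image of a cofibrant sequence $Z_\bullet$ of fibrant objects. To see this, start with a cofibrant and fibrant replacement $Z_0$ of $X_0$. Given $Z_m$, represent the next morphism by a morphism from $Z_m$ to a fibrant object, and factor it into a cofibration $Z_m \to Z_{m + 1}$ and an acyclic fibration.

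By (H3) and induction, the isomorphisms $X_n \cong Z_{2 n}$ have representatives that commute with the transitions. These are weak equivalences by (H1). By remark~\ref{rem:brown}, they induce a weak equivalence
\[\colim X_\bullet \to \colim_n Z_{2 n} = \colim_n Z_{2 n + 1}.\]
We set $Y'_n := Z_{2 n + 1}$.
\end{proof}

\begin{lemma}[telescope lemma] \label{lem:telescope}
Let $\cN$ be a model category with countable colimits, let $X_\bullet$ be a sequence with infinitely many null transitions, and let $(a_n\colon X_n \to B)_{n \in \NN}$ be a cocone on it. Then $a_0$ is inessential.
\end{lemma}
\begin{proof}
Passing to a subsequence that contains $X_0$, we may assume that every transition factors through $\emptyset$ in $\Ho \cN$. Choose a weak equivalence $w_\bullet\colon X'_\bullet \to X_\bullet$ with $X'_\bullet$ cofibrant. By the interleaving lemma~\ref{lem:interleaving}, we have $\colim X'_\bullet \cong \colim Y'_\bullet$ in $\Ho \cN$, where $Y'_\bullet$ is cofibrant and $Y'_n \cong \emptyset$ for all $n$. Since $\emptyset$ is initial in $\Ho \cN$, an object isomorphic to it is acyclic by (H1). So all $Y'_n$ are acyclic, hence $\colim Y'_\bullet$ is acyclic by remark~\ref{rem:brown}, and hence so is $\colim X'_\bullet$. But $a_0 w_0$ factors through this colimit.
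\end{proof}

\begin{corollary} \label{cor:zae}
In a model category with countable colimits, let $e\colon X \to X$, $a\colon X \to B$ and $z\colon B \to B$ satisfy $a = z a e$. If $e$ is null, then $a$ is inessential.
\end{corollary}
\begin{proof}
The morphisms $z^n a$ form a cocone on the sequence all of whose transitions are $e$.
\end{proof}

We turn to a relative form of the telescope lemma, which makes sense without infinite colimits.

\begin{definition}[telescope axiom] \label{def:telescope}
Let $\cM$ be a model category. A morphism in $\cM^\to$ is \emph{negligible} if its image in $\Ho(\cM^\to)$ factors through an object that is a weak equivalence of $\cM$. A \emph{telescope} is a cofibration $i_\bullet\colon A_\bullet \to B_\bullet$ in $\cM^\NN$ such that all morphisms $i_n \to i_{n + 1}$ are negligible. We consider the following axiom.
\begin{itemize}
\item[(Tel)] Every telescope has the left lifting property in $\cM^\NN$ with respect to every fibration of $\cM$, regarded as a morphism of constant sequences.
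\end{itemize}
\end{definition}

\begin{proposition} \label{prop:necessary}
If a left proper model category $\cM$ embeds into a model category $\cN$ with countable colimits, then $\cM$ fulfils (Tel).
\end{proposition}
\begin{proof}
We regard $\cM$ as a full subcategory of $\cN$. It suffices to show that the colimit in $\cN$ of a telescope $i_\bullet\colon A_\bullet \to B_\bullet$ of $\cM$ is an acyclic cofibration. It is a cofibration because $\colim$ is left Quillen.

In $\cM^\NN$, we choose a cofibrant replacement $A'_\bullet \to A_\bullet$, and we factor $A'_\bullet \to B_\bullet$ into a cofibration $i'_\bullet\colon A'_\bullet \to B'_\bullet$ and a weak equivalence. Then $i'_\bullet$ is a cofibrant sequence in $\cN^\to$ with negligible transitions. By (H1), an object of $\Ho(\cN^\to)$ that is isomorphic to a weak equivalence is itself a weak equivalence. So the interleaving lemma~\ref{lem:interleaving}, applied to $\cN^\to$, shows that $\colim i'_\bullet$ is isomorphic in $\Ho(\cN^\to)$ to the colimit of a weak equivalence between cofibrant sequences. By remark~\ref{rem:brown}, it follows that $\colim i'_\bullet$ is an acyclic cofibration.

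Let $B''_\bullet := A_\bullet \amalg_{A'_\bullet} B'_\bullet$. The morphism $\colim A_\bullet \to \colim B''_\bullet$ is a pushout of $\colim i'_\bullet$ and hence a weak equivalence. Since $\cM$ is left proper, $B'_\bullet \to B''_\bullet$ is a weak equivalence, and therefore so is $B''_\bullet \to B_\bullet$. By remark~\ref{rem:brown}, the morphism $\colim B''_\bullet \to \colim B_\bullet$ is a weak equivalence. Hence so is the composite $\colim i_\bullet$.
\end{proof}

\section{The model structure on the ind-category} \label{sec:ind}

Throughout this section, $\cM$ is a small left proper model category. We let $I$ be the set of its cofibrations, we let $J$ be the set of colimits in $\Ind \cM$ of its telescopes, and we let $W$ be the class of morphisms of $\Ind \cM$ that are inverted by $\lambda$. The generating set $I$ is the one used in~\cite{BaS}. The class $W$ takes the place of the essentially levelwise weak equivalences considered there, and it fulfils the 2 out of 3 axiom by construction.

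\begin{lemma} \label{lem:classes} \
\begin{enumerate}
\item The functor $\lambda$ preserves pushouts along morphisms in $\cof I$.
\item We have $\inj I \subseteq W$.
\item We have $\cell J \subseteq W \cap \cof I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the class of morphisms $f$ such that $\lambda$ preserves all pushouts along $f$. It is closed under pushouts, transfinite composites and retracts, by the pasting law and because $\lambda$ preserves filtered colimits. So it suffices to treat $A \to B$ in $I$ and an arbitrary morphism $A \to X$. We write $X$ as a filtered colimit, under $A$, of objects $X_\alpha$ of $\cM$. The pushout square in question is the colimit of the pushout squares that define $X_\alpha \amalg_A B$, and these are preserved by (L1) and (L3).

(b) Let $f \in \inj I$, and let $u \to f$ be a morphism from an arrow $u\colon A \to B$ of $\cM$. Factor $u$ into a cofibration $A \to A'$ and an acyclic fibration $v\colon A' \to B$. Lifting $A \to A'$ against $f$, we obtain a factorisation $u \to v \to f$. So the acyclic fibrations are cofinal in the filtered category $\cM^\to / f$, and $\lambda f$ is a filtered colimit of equivalences.

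(c) Let $i_\bullet\colon A_\bullet \to B_\bullet$ be a telescope with colimit $j\colon A \to B$. Then $j$ is the composite of the sequence
\[A \to A \amalg_{A_0} B_0 \to A \amalg_{A_1} B_1 \to \cdots,\]
which consists of pushouts of elements of $I$. Moreover, each transition $\gamma i_n \to \gamma i_{n + 1}$ factors in $(\cM_\infty)^\to$ through an equivalence $w_n$ of $\cM_\infty$. A sequence in an $\infty$-category is determined by its consecutive morphisms. Hence $\lambda j$ is the colimit of a sequence $\gamma i_0 \to w_0 \to \gamma i_1 \to w_1 \to \cdots$, and thus of the equivalences $w_n$. This proves $J \subseteq W \cap \cof I$. The class $W \cap \cof I$ is closed under pushouts by~(a), and under transfinite composites since $\lambda$ preserves filtered colimits.
\end{proof}

\begin{lemma}[approximation lemma] \label{lem:approximation}
Let $f \in W$.
\begin{enumerate}
\item Every morphism $u \to f$ with $u$ in $\cM^\to$ factors as $u \to v \to f$, where $u \to v$ is a negligible morphism in $\cM^\to$.
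\item Every morphism $i \to f$ with $i \in I$ factors through an element of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $u\colon A \to B$. Since $\lambda f$ is an equivalence, $\gamma u \to \lambda f$ factors through $\gamma u \to \gamma 1_B$. Now $\lambda f$ is the colimit of the arrows $\gamma v$, taken over the filtered category of factorisations $u \to v \to f$ with $v$ in $\cM^\to$. Both $\gamma u$ and $\gamma 1_B$ are compact by (L3). So for some $v$, the morphism $\gamma u \to \gamma v$ already factors through $\gamma 1_B$. By (L2), the morphism $u \to v$ is negligible.

(b) We construct a telescope over $f$ with $i_0 = i$. Suppose that $i_n\colon A_n \to B_n$ and $i_n \to f$ have been found. By~(a), there is a factorisation $i_n \to v \to f$ with $i_n \to v$ negligible, say $v\colon A_{n + 1} \to B'$. We factor $A_{n + 1} \amalg_{A_n} B_n \to B'$ into a cofibration with target $B_{n + 1}$ and a weak equivalence. This defines $i_{n + 1}\colon A_{n + 1} \to B_{n + 1}$ and morphisms $i_n \to i_{n + 1} \to v$. The second is a weak equivalence in $\cM^\to$, so the first is negligible.
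\end{proof}

\begin{proposition} \label{prop:ind}
The category $\Ind \cM$ is a left proper combinatorial model category with weak equivalences $W$, generating cofibrations $I$ and generating acyclic cofibrations $J$.
\end{proposition}
\begin{proof}
The class $W$ fulfils 2 out of 3 and is closed under retracts, and every object is small. By the recognition theorem~\cite[th.~2.1.19]{Hov}, it therefore suffices to have
\[\cell J \subseteq W \cap \cof I, \qquad \inj I \subseteq W \cap \inj J, \qquad W \cap \inj J \subseteq \inj I.\]
The first two inclusions follow from lemma~\ref{lem:classes}(b),(c), and the third from the approximation lemma~\ref{lem:approximation}(b). Left properness follows from lemma~\ref{lem:classes}(a).
\end{proof}

It remains to find out which fibrations of $\cM$ are fibrations of $\Ind \cM$.

\begin{lemma} \label{lem:diagonal}
Let $i\colon A \to B$ be a cofibration and $p\colon E \to D$ a fibration in $\cM$, with $D$ fibrant. Every negligible morphism $i \to p$ has a diagonal.
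\end{lemma}
\begin{proof}
A diagonal of a morphism $u \to p$ is the same as a lift along $1_E \to p$, which is a fibration between fibrant objects of $\cM^\to$. Choose a cofibrant replacement $i'\colon A' \to B'$ of $i$ in $\cM^\to$. In $\Ho(\cM^\to)$, the morphism $i' \to p$ factors through a weak equivalence $w$. We may take $w$ to be cofibrant in $\cM^\to$, and hence an acyclic cofibration. By (H2) and the lifting axiom, $w \to p$ lifts to $1_E$. So $i' \to p$ lifts to $1_E$ in $\Ho(\cM^\to)$, and it has a diagonal by (H3).

We obtain a morphism $A \amalg_{A'} B' \to E$ in the model category of objects under $A$ and over $D$. There, $B$ is cofibrant, $E$ is fibrant, and $A \amalg_{A'} B' \to B$ is a weak equivalence by left properness. Hence (H2) yields a morphism $B \to E$.
\end{proof}

\begin{proposition} \label{prop:fibrant}
Every fibration $p\colon E \to D$ in $\cM$ with $D$ fibrant is a fibration in $\Ind \cM$.
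\end{proposition}
\begin{proof}
Let $I'$ be the set of acyclic cofibrations of $\cM$, and let $j \to p$ be a morphism from an element $j\colon A \to B$ of $J$. By the small object argument, there is a morphism $j \to q$ with components $A \to \hat A$ and $B \to \hat B$ in $\cell I'$ such that $q\colon \hat A \to \hat B$ and the morphism from $\hat B$ to the terminal object lie in $\inj I'$. We extend first $B \to D$ to $\hat B$ and then $A \to E$ to $\hat A$, and find that $j \to p$ factors through $q$. So it suffices to show that $q \in \inj I$.

We have $q \in W$ by 2 out of 3. By the approximation lemma~\ref{lem:approximation}(a), a morphism $i \to q$ with $i \in I$ factors through a negligible morphism $i \to v$. Choose an objectwise acyclic cofibration $v \to v'$ in $\cM^\to$ such that $v'$ is a fibration with fibrant target. As before, $v \to q$ extends to $v'$. The composite $i \to v'$ is negligible, and it has a diagonal by lemma~\ref{lem:diagonal}.
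\end{proof}

We can now assemble the embedding theorem.

\begin{theorem}[embedding theorem] \label{th:embedding}
Let $\cM$ be a small left proper model category. The full inclusion $\cM \to \Ind \cM$ preserves finite limits, finite colimits, cofibrations, weak equivalences, acyclic fibrations, and fibrations with fibrant target. Moreover, the following are equivalent.
\begin{enumerate}
\item $\cM$ embeds into a left proper combinatorial model category.
\item $\cM$ embeds into a complete and cocomplete model category with functorial factorisations.
\item $\cM$ embeds into a model category with countable colimits.
\item $\cM$ fulfils (Tel).
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from propositions~\ref{prop:ind} and~\ref{prop:fibrant}. The small object argument shows that (a) implies (b), and (b) trivially implies (c). By proposition~\ref{prop:necessary}, (c) implies (d). Finally, (Tel) says precisely that the fibrations of $\cM$ lie in $\inj J$. In that case $\cM \to \Ind \cM$ is an embedding.
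\end{proof}

Condition (b) is self-dual. So a small right proper model category fulfils (b) if and only if it fulfils the dual of (Tel).

\section{Collages} \label{sec:collages}

We need model categories in which many null morphisms are not inessential. They are provided by a simple instance of the model structures on bifibrations due to \textsc{Roig}~\cite{Roi} and \textsc{Stanculescu}~\cite{Sta}. We include the proof.

\begin{definition}[collage]
Let $\cA$ and $\cC$ be model categories in which all objects are cofibrant, and let $F\colon \cA \to \cC$ be a left Quillen functor that reflects weak equivalences. The \emph{collage} $\cM_F$ is the category that contains $\cA$ and $\cC$ as disjoint full subcategories, has no further objects, has no morphisms from $\cC$ to $\cA$, and has
\[\Hom_{\cM_F}(X, Y) := \Hom_{\cC}(F X, Y) \quad \text{for $X$ in $\cA$ and $Y$ in $\cC$.}\]
We denote by $\bar F\colon \cM_F \to \cC$ the functor that is $F$ on $\cA$ and the identity on $\cC$.
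\end{definition}

\begin{proposition} \label{prop:collage}
The collage $\cM_F$ is a model category with the following structure.
\begin{itemize}
\item A morphism $f$ is a weak equivalence if $\bar F f$ is one.
\item The fibrations are those of $\cA$ and those of $\cC$.
\item The cofibrations are those of $\cA$ and the morphisms $f$ with target in $\cC$ for which $\bar F f$ is a cofibration.
\end{itemize}
All objects are cofibrant, so $\cM_F$ is left proper. It is cocomplete if $\cA$ and $\cC$ are. It has functorial factorisations if $\cA$ and $\cC$ have functorial factorisations that $F$ preserves up to natural isomorphism.
\end{proposition}
\begin{proof}
Let $G$ be right adjoint to $F$. The functor $\bar F$ is left adjoint to the inclusion of $\cC$. The functor $\bar G\colon \cM_F \to \cA$ that is the identity on $\cA$ and $G$ on $\cC$ is right adjoint to the inclusion of $\cA$. Hence colimits in $\cA$ are colimits in $\cM_F$. If a diagram $D$ meets $\cC$, then all its cocones have their vertex in $\cC$, and its colimit is $\colim \bar F D$. Limits are obtained dually.

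The 2 out of 3 axiom is clear. So is the retract axiom, as both parts are closed under retracts. By Ken Brown's lemma and the hypothesis on $F$, the weak equivalences of $\cM_F$ within $\cA$ are those of $\cA$. A lifting problem against a fibration of $\cA$ lies entirely in $\cA$. A lifting problem of $i$ against a fibration of $\cC$ is equivalent to a lifting problem of $\bar F i$, and $\bar F$ preserves cofibrations and acyclic cofibrations. This proves the lifting axiom.

A morphism of $\cA$ is factored in $\cA$, and any other morphism $g$ is factored by factoring $\bar F g$ in $\cC$. Suppose that these factorisations are functorial and preserved by $F$, and denote their middle objects by $Z(-)$. A morphism of arrows $f \to g$, with $f$ in $\cA$ and $g$ not in $\cA$, induces $F Z(f) \cong Z(F f) \to Z(\bar F g)$. This makes the factorisations of $\cM_F$ functorial.
\end{proof}

\begin{remark} \label{rem:collage}
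Let $a\colon X \to B$ be a morphism in $\cA$.
\begin{enumerate}
\item If $F a$ factors through an acyclic object of $\cC$, then $a$ is null in $\cM_F$.
\item If $a$ is inessential in $\cM_F$, then $a$ factors through an acyclic object of $\cA$.
\end{enumerate}
\end{remark}
\begin{proof}
For (a), compose $a$ with the weak equivalence $B \to F B$ given by the identity of $F B$. For (b), use lemma~\ref{lem:null}(a) and the fact that only objects of $\cA$ map to $B$.
\end{proof}

Our counterexample is built from a noncommutative valuation ring in which the relation $t a t = a$ of the Klein bottle group holds. Let $\sigma$ be the $k$-automorphism of $K := k(t)$ with $\sigma(t) = t^{-1}$. Let $K((a; \sigma))$ be the division ring of skew Laurent series, in which $a x = \sigma(x) a$ for $x \in K$. We consider the subring
\[S := \Bigl\{ \sum_{n \geq 0} x_n a^n \Bigm| x_0 \in k[t]_{(t)}, \ x_n \in K \text{ for } n \geq 1 \Bigr\}.\]

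\begin{lemma} \label{lem:ring}
The ring $S$ is local with radical $t S = S t$, and we have $t a t = a$. The category of finitely generated free right $S$-modules has finite limits and finite colimits.
\end{lemma}
\begin{proof}
We have $t a t = t \sigma(t) a = a$. Both $t S$ and $S t$ consist of the series with $x_0 \in t k[t]_{(t)}$, and every other element of $S$ is a unit. If $y$ is a non-zero Laurent series, then $y \in S$ or $y^{-1} \in S$, as its leading term shows. Hence the principal right ideals of the domain $S$ are totally ordered, and every finitely generated right ideal is free. It follows that finitely generated submodules of free modules are free. So the kernel of a homomorphism between finitely generated free modules is a direct summand, and hence finitely generated free. The same holds for left modules, and the duality $\Hom_S(-, S)$ provides cokernels.
\end{proof}

\begin{theorem} \label{th:counterexample}
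There is a small model category with functorial factorisations, in which all objects are cofibrant, and which contains endomorphisms $e$ and $a$ of an object such that $a = e a e$, $e$ is null, and $a$ is not inessential. It embeds into no model category with countable colimits.
\end{theorem}
\begin{proof}
Let $\cA$ be the category of bounded complexes whose entries are right modules $S^n$. It has finite limits and colimits by lemma~\ref{lem:ring}. We take the homotopy equivalences as weak equivalences, the degreewise split monomorphisms as cofibrations and the degreewise split epimorphisms as fibrations, cf.~\cite[ex.~3.4]{CH}. The obstruction to solving a lifting problem of a cofibration $i$ against a fibration $p$ is a homotopy class $\operatorname{Coker} i \to (\operatorname{Ker} p)[1]$. It vanishes if $i$ or $p$ is a homotopy equivalence. A morphism $X \to Y$ has the functorial factorisations
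\[X \to Y \oplus \Cone X \to Y \quad \text{and} \quad X \to X \oplus (\Cone Y)[-1] \to Y.\]
Thus $\cA$ is a model category in which all objects are cofibrant.

Let $P$ be the complex of bimodules given by the inclusion $t S \to S$, placed in degrees $1$ and $0$. Its entries are free of rank one on either side. So $F := - \otimes_S P$ is a functor $\cA \to \cA$ with right adjoint $\Hom_S(P, -)$. It preserves cofibrations, homotopy equivalences and the two factorisations. Suppose that $F Y$ is contractible. Since $F Y$ is quasi-isomorphic to $Y \otimes_S S / t S$, the latter complex is exact. By Nakayama's lemma, the lowest differential of $Y$ is a split epimorphism, and $Y$ is contractible by induction on its length. Applying this to mapping cones, we see that $F$ reflects weak equivalences.

We form the collage $\cM_F$, taking for $\cC$ a second copy of $\cA$. By proposition~\ref{prop:collage}, it is a model category of the required kind. Let $X$ be the module $S$ in degree $0$, as an object of the first copy. Let $e$ and $a$ be the left multiplications by $t$ and $a$. Then $a = e a e$. The morphism $F e$ is left multiplication by $t$ on $P$. It is null-homotopic by means of $S \to t S$, $x \mapsto t x$, and so it factors through $\Cone P$. Hence $e$ is null by remark~\ref{rem:collage}(a). On the other hand, $a$ is non-zero on homology and does not factor through a contractible complex. By remark~\ref{rem:collage}(b), it is not inessential.

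By lemma~\ref{lem:null}(a), there is a fibration along which $a$ does not lift. An embedding into a model category with countable colimits would produce such a lift, by corollary~\ref{cor:zae} and fullness.
\end{proof}

\section{Machines and their lifting statements} \label{sec:machines}

In corollary~\ref{cor:zae}, a single equation unfolds into an infinite cocone. We now let finitely many equations unfold into the runs of a machine. The translation of machines into equations between words goes back to \textsc{Post}~\cite{Pos}.

\begin{definition}[machine]
Given disjoint finite sets $\Gamma$ and $Q$, a \emph{configuration} is a word $u q v$ with $u, v \in \Gamma^*$ and $q \in Q$. A \emph{machine} $\mm$ consists of such sets $\Gamma$ and $Q$, an initial configuration $c_0$, a finite set $R$ of \emph{rules}, and for each $r \in R$ two configurations $l_r$, $l'_r$ and a number $m(r) \in \{0, 1\}$. The rule $r$ is \emph{marked} if $m(r) = 1$. A \emph{step} with rule $r$ is a pair of configurations
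\[u \, l_r \, v \to_r u \, l'_r \, v \quad \text{with } u, v \in \Gamma^*.\]
A \emph{run} is a finite or infinite sequence of steps $c_0 \to_{r_1} c_1 \to_{r_2} \cdots$ that starts at the initial configuration. The machine is \emph{recurrent} if it has a run with infinitely many marked steps.
\end{definition}

A configuration contains exactly one letter from $Q$. So in a step $c \to_r c'$, the configuration $c$ is determined by $r$ and $c'$.

\begin{remark} \label{rem:harel}
The set of recurrent machines is $\Sigma^1_1$-hard.
\end{remark}
\begin{proof}
It is $\Sigma^1_1$-complete to decide whether a nondeterministic Turing machine, started on the blank tape, has a computation that enters its initial state infinitely often~\cite{Har}. Write the situations of a Turing machine as words $u q v$ enclosed by two end markers. Each instruction gives finitely many rules, including variants that insert a blank next to an end marker. Mark the rules that enter the initial state.
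\end{proof}

\begin{definition}[the statement of a machine]
A \emph{representation} of a machine $\mm$ in a category consists of objects $X$ and $B$ and of morphisms
\[s_X\colon X \to X, \quad s_B\colon B \to B \quad (s \in \Gamma), \qquad q\colon X \to B \quad (q \in Q), \qquad e_r\colon X \to X \quad (r \in R),\]
subject to the relations below. For a word $u = s_1 \dots s_n$ we put $u_X := (s_1)_X \dots (s_n)_X$, likewise for $B$, and we put $[u q v] := u_B \, q \, v_X$. The relations are
\[e_r s_X = s_X e_r \quad \text{and} \quad [l_r] = [l'_r] \, e_r \qquad \text{for } r \in R, \ s \in \Gamma.\]
The statement $\Phi(\mm)$ reads: in every representation of $\mm$ in which $e_r$ is null for all marked rules $r$, the morphism $[c_0]$ is inessential.
\end{definition}

\begin{remark} \label{rem:phi}
The statement $\Phi(\mm)$ is a first-order sentence about a category with weak equivalences. In model categories, it is equivalent to a lifting statement that can be computed from $\mm$.
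\end{remark}
\begin{proof}
The first assertion is clear from the definitions. For the second, let the given diagram consist of a representation, an initial object, the objects and arrows that witness that the marked $e_r$ are null, a weak equivalence $w\colon X' \to X$ with $X'$ cofibrant, and a fibration $E \to B$. The arrow to be found is a lift of $[c_0] w$ to $E$. Now apply lemma~\ref{lem:null}(a).
\end{proof}

\begin{proposition} \label{prop:recurrent}
If $\mm$ is recurrent, then $\Phi(\mm)$ holds in every model category with countable colimits.
\end{proposition}
\begin{proof}
For a step $c = u l_r v \to_r u l'_r v = c'$, the relations give
\[[c] = u_B [l'_r] e_r v_X = u_B [l'_r] v_X e_r = [c'] \, e_r.\]
So an infinite run $c_0 \to_{r_1} c_1 \to_{r_2} \cdots$ yields a cocone $([c_n])_{n \in \NN}$ on the sequence with transitions $e_{r_1}, e_{r_2}, \dots$. If infinitely many steps are marked, the telescope lemma~\ref{lem:telescope} applies.
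\end{proof}

For the converse, a single model category suffices. Let $\Lambda := k[t]$, and let $P$ be the complex $t\colon \Lambda \to \Lambda$ in degrees $1$ and $0$. Let $\cC$ be the category of unbounded complexes of $\Lambda$-modules, with monomorphisms as cofibrations and quasi-isomorphisms as weak equivalences. This is a combinatorial model category~\cite[prop.~3.13]{Bek}. Let $\cA$ be the same category with the same cofibrations, but with the weak equivalences enlarged to those $f$ for which $f \otimes_\Lambda P$ is a quasi-isomorphism.

This is again a model category, by Smith's theorem~\cite[th.~1.7]{Bek}. Indeed, $F := - \otimes_\Lambda P$ is exact and preserves colimits. So the new weak equivalences form an accessible class, which contains the old ones, and the monomorphisms among them are closed under pushouts and transfinite composites. An object $C$ of $\cA$ is acyclic if and only if $t$ acts invertibly on its homology. The functor $F\colon \cA \to \cC$ is left Quillen and reflects weak equivalences. We denote its collage by $\cN_t$. By proposition~\ref{prop:collage}, it is a cocomplete left proper model category.

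The module in the next proof is patterned on the simply presented abelian $p$-groups~\cite{CrH}, whose divisible elements come from infinite branches of a tree.

\begin{proposition} \label{prop:converse}
If $\Phi(\mm)$ holds in $\cN_t$, then $\mm$ is recurrent.
\end{proposition}
\begin{proof}
\emph{A set of histories.} Consider the triples $(n, c, h)$, where $n \in \NN$, $c$ is a configuration and $h \in R^*$. We denote the empty word by $1$. For each step $c \to_r c'$, we say that
\[(n + m(r), c', r h) \quad \text{reduces to} \quad (n, c, h).\]
Let $\Omega$ be the quotient by the equivalence relation that this generates. A triple has at most one reduct, and reduction shortens the third entry. Hence every class contains exactly one irreducible triple. In particular, the class $x_0$ of $(0, c_0, 1)$ consists of the triples
\begin{equation} \label{eq:class}
(m(r_1) + \dots + m(r_d), \ c_d, \ r_d \dots r_1) \quad \text{for the finite runs } c_0 \to_{r_1} \dots \to_{r_d} c_d.
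\end{equation}
The operations $t (n, c, h) := (n + 1, c, h)$ and $s (n, c, h) := (n, s c, h)$ for $s \in \Gamma$ preserve reductions and so act on $\Omega$. The action of $t$ commutes with that of $\Gamma$.

\emph{A representation.} Let $B$ be the $k$-vector space with basis $\Omega$, made into a $\Lambda$-module by the action of $t$. Let $s_B$ be given by the action of $s$. Let $X$ be the free $\Lambda$-module on $\Gamma^* \times R^*$, and define $\Lambda$-linear maps by
\[s_X(v, h) := (s v, h), \qquad e_r(v, h) := t^{m(r)} (v, r h), \qquad q(v, h) := (0, q v, h).\]
Then $e_r$ commutes with $s_X$, and in $\Omega$ we have
\[[l'_r] \, e_r (v, h) = (m(r), l'_r v, r h) = (0, l_r v, h) = [l_r](v, h).\]
Placing $X$ and $B$ in degree $0$, we obtain a representation of $\mm$ in $\cA \subseteq \cN_t$. If $r$ is marked, then $e_r$ is a multiple of $t$. Since $t$ is null-homotopic on $P$, the morphism $F e_r$ is null-homotopic. So $e_r$ is null by remark~\ref{rem:collage}(a).

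\emph{A divisible element.} By $\Phi(\mm)$ and remark~\ref{rem:collage}(b), the morphism $[c_0]$ factors through a complex on whose homology $t$ acts invertibly. Passing to homology in degree $0$, we find $y_j \in B$ for $j \in \NN$ with $y_0 = [c_0](1, 1) = x_0$ and $y_j = t y_{j + 1}$. Every basis element that occurs in $y_j$ has the form $t x$ for a basis element $x$ that occurs in $y_{j + 1}$. Starting from $x_0$, we can therefore choose $x_j \in \Omega$ with $x_j = t x_{j + 1}$ for all $j$.

\emph{A run.} For $j \geq 1$, let $(n, c, h)$ be the irreducible triple in $x_j$. Then $(n + j, c, h)$ lies in $x_0$. By~\eqref{eq:class}, it records a run $\pi_j$ with $n + j \geq 1$ marked steps. If $n$ were positive, or if the last step of $\pi_j$ were unmarked, then $(n, c, h)$ could be reduced. So $n = 0$, and $\pi_j$ has exactly $j$ marked steps and ends with one of them. Now consider the triple $(1, c', h')$ in $t x_{j + 1} = x_j$ that comes from $\pi_{j + 1}$. Reducing it removes the last step of $\pi_{j + 1}$ and then the unmarked steps before it, and the process stops at the previous marked step. Hence $\pi_j$ is an initial segment of $\pi_{j + 1}$. The union of the runs $\pi_j$ has infinitely many marked steps.
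\end{proof}

Combining these propositions with the embedding theorem, we arrive at our main result.

\begin{theorem}[incompleteness theorem] \label{th:main}
Let $\mathbf{K}$ be a class of model categories with countable colimits that contains all left proper combinatorial model categories. A machine $\mm$ is recurrent if and only if $\Phi(\mm)$ holds in every member of $\mathbf{K}$. In particular, the set of lifting statements that hold in every member of $\mathbf{K}$ is $\Sigma^1_1$-hard.
\end{theorem}
\begin{proof}
If $\mm$ is recurrent, proposition~\ref{prop:recurrent} applies. Otherwise $\Phi(\mm)$ fails in $\cN_t$ by proposition~\ref{prop:converse}. We regard $\Phi(\mm)$ as a lifting statement by remark~\ref{rem:phi}. By remark~\ref{rem:reflect}(b), a diagram that violates it lies in a small left proper model category $\cM$ embedded in $\cN_t$, and then $\Phi(\mm)$ fails in $\cM$. Since $\cN_t$ is cocomplete, theorem~\ref{th:embedding} embeds $\cM$ into a left proper combinatorial model category. There $\Phi(\mm)$ fails as well, by remark~\ref{rem:reflect}(a). The last assertion follows from remark~\ref{rem:harel}.
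\end{proof}

\section{Applications} \label{sec:applications}

\subsection*{A transfer principle}

The embedding theorem allows one to use functorial factorisations and the small object argument in proofs about model categories that offer neither.

\begin{corollary}
Suppose that a lifting statement holds in all left proper combinatorial model categories.
\begin{enumerate}
\item It holds in every left proper model category with countable colimits.
\item It holds in every left proper model category, provided that each arrow assumed to be a fibration is also assumed to be a weak equivalence or to have fibrant target.
\end{enumerate}
\end{corollary}
\begin{proof}
By remark~\ref{rem:reflect}(b), a given diagram lies in a small embedded left proper model category $\cM$. In case~(a), apply theorem~\ref{th:embedding} and remark~\ref{rem:reflect}(a). In case~(b), the diagram still fulfils its conditions in $\Ind \cM$, by the first assertion of theorem~\ref{th:embedding}. The inclusion $\cM \to \Ind \cM$ is fully faithful. It reflects cofibrations and fibrations since it preserves acyclic fibrations and acyclic cofibrations, and it reflects weak equivalences by (H1).
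\end{proof}

\subsection*{Axiom systems}

The next corollary applies to Quillen's axioms, with or without functorial factorisations, to the uni-fractionable categories of~\cite{Tho} and to the derivable categories of~\cite{Cis10}. It also applies to every effective strengthening of these systems that remains true in combinatorial model categories.

\begin{corollary} \label{cor:axioms}
Let $T$ be a recursively enumerable first-order theory of categories with weak equivalences and arbitrary further structure. Suppose that every left proper combinatorial model category underlies a model of $T$. Then some statement $\Phi(\mm)$ holds in all model categories with countable colimits and fails in a model of $T$.
\end{corollary}
\begin{proof}
The set of machines $\mm$ such that $T$ proves $\Phi(\mm)$ is recursively enumerable. It consists of recurrent machines by theorem~\ref{th:main}, and it misses one of them by remark~\ref{rem:harel}. Apply G{\"o}del's completeness theorem.
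\end{proof}

\begin{corollary}
For every recursively enumerable theory, for example for ZFC, one can write down a lifting statement that holds in all combinatorial model categories if and only if the theory is consistent.
\end{corollary}
\begin{proof}
Apply theorem~\ref{th:main} to a deterministic Turing machine that halts as soon as it finds a contradiction, with all rules marked.
\end{proof}

\subsection*{Ultrapowers}

Quillen's axioms and left properness are first-order, so they pass to ultrapowers. The axiom (Tel) does not, and hence it cannot be replaced by first-order axioms, effective or not.

\begin{example}
There is a small left proper model category that embeds into a combinatorial model category and has an ultrapower that embeds into no model category with countable colimits.
\end{example}
\begin{proof}
Let $X$ be the module $\Lambda$ in degree $0$, as an object of $\cA \subseteq \cN_t$. Its endomorphism $t$ is null. Let $\cM$ be a small model category embedded in $\cN_t$ that contains $X$ and witnesses for this. By theorem~\ref{th:embedding}, it embeds into a combinatorial model category.

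In the ultrapower of $\cM$ with respect to a non-principal ultrafilter on $\NN$, let $a_j$ be the endomorphism of $X$ represented by $(t^{n - j})_{n \geq j}$. Then $a_j = a_{j + 1} t$. No power of $t$ factors through an acyclic object of $\cA$, because $\Lambda$ has no non-zero element that is divisible by all powers of $t$. So $a_0$ does not factor through an acyclic object of the ultrapower, and there is a fibration along which it does not lift. An embedding into a model category with countable colimits would produce such a lift, by the telescope lemma~\ref{lem:telescope} and lemma~\ref{lem:null}(a).
\end{proof}

\end{document}
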